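\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A short proof of the cohomology theorem for covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Majid and Rietsch that, in characteristic not 2, the noncommutative de~Rham cohomology $H^1_{dR}(G_\CC)$ of the group of a locally skew IP quandle $\CC$ is spanned by the inner form $\theta$. The key step is to write the equation for a closed form at three corners of one square in the Cayley graph and make two additions. This step does not involve skewness, so the same proof computes $H^1_{dR}(G_\CC)$ for every IP quandle, finite or not, as the space of functions on $\CC$ invariant under conjugation and inversion. We apply this to all Coxeter groups, recovering $H^1_{dR}(S_n)=k\theta$, and to groups properly covered by $G_\CC$.
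\end{abstract}

\maketitle

\section{Introduction}

Racks and quandles record how the elements of a conjugacy class act on one another, and they have been a tool of knot theory since the 1980s \cite{Joy,FenRou}. We write the operation on the right, so that a quandle is a set $\CC$ with bijections $a\mapsto a^b$, one for each $b\in\CC$, obeying
\begin{equation}\label{quandle} (a^b)^c=(a^c)^{(b^c)},\quad a^a=a,\quad\forall a,b,c\in\CC.\end{equation}
Majid and Rietsch \cite{MR} proposed that a quandle with a compatible inversion, an `IP quandle', should be viewed as a discrete Lie algebra, with an associated group $G_\CC$ in the role of the simply connected Lie group. The same objects occur in knot theory as symmetric quandles and their associated groups \cite{KO}. We recall the definitions in Section~2.

The motivation comes from noncommutative geometry. Here $\CC$ defines a differential calculus on $G_\CC$ in the sense of Woronowicz \cite{Wor}, over a field $k$, and the derivative is the graded commutator with a 1-form $\theta$. The resulting cohomology had been computed for small groups in \cite{Ma:perm,CCDP}. The main theorem of \cite{MR}, Theorem~5.1 there, says that if ${\rm char}\,k\ne2$ then $\theta$ is closed and not exact, and that
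\[ H^1_{dR}(G_\CC)=k\theta\]
whenever $\CC$ is `locally skew'. This settled a conjecture of \cite{Ma:perm} for the symmetric groups. Our purpose is to give a simpler proof.

The only earlier proof in this generality that we know of is the one in \cite{MR}, and we keep its outer frame: a closed form can be integrated along paths once its values on the round trips $x\to xa\to x$ vanish. The work lies in showing that these values are all equal. In \cite{MR} this is done by adding two instances of the closedness equation to move the base point to the identity, combining five further instances there, and removing the leftover terms by means of a lemma on mutually skew elements. We observe that one more addition of two instances shows directly that the values do not depend on $x$. The five-equation computation and the lemma on skew elements then drop out, and so does the hypothesis. What we obtain is
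\[ H^1_{dR}(G_\CC)\cong k(\CO)\]
for every IP quandle, where $\CO$ is the set of classes of $\CC$ under conjugation and inversion and $k(\CO)$ is the space of functions on it. A locally skew quandle visibly has just one class.

Section~3 supplies examples. We show that $G_\CC=W$ for the reflections of any Coxeter group $W$, by an argument essentially due to Akita \cite{Aki}, and we recover the criterion of \cite{MR} for a Weyl group to be locally skew. Section~4 contains the proof of the main theorem, which needs only Section~2. It is followed by applications and by a comparison with rack cohomology \cite{EG}. Numbered references to \cite{MR} are to its arXiv version.

\section{IP quandles and their classes}

We follow the right-handed conventions of \cite{MR}.

\begin{definition} An {\em IP quandle} is a nonempty quandle $\CC$ with an involution $a\mapsto a^{-1}$ such that
\begin{equation}\label{IP} (a^b)^{b^{-1}}=a,\quad (a^{-1})^b=(a^b)^{-1},\quad\forall a,b\in\CC.\end{equation}
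Its {\em associated group} $G_\CC$ consists of the words in $\CC$ modulo the relations
\begin{equation}\label{rel} ab=b\,a^b,\quad aa^{-1}=e,\quad\forall a,b\in\CC,\end{equation}
where $e$ is the empty word.
\end{definition}

Thus two words give the same element exactly when they are related by a sequence of replacements of subwords according to (\ref{rel}). We do not assume that $\CC$ or $G_\CC$ is finite, or that $\CC\to G_\CC$ is injective.

The basic example is a generating subset $\CC\subseteq G\setminus\{e\}$ of a group, stable under conjugation and inversion, with $a^b=b^{-1}ab$. The relations (\ref{rel}) then hold in $G$ and give a surjection $\pi:G_\CC\twoheadrightarrow G$. One calls $G$ a {\em covering group} with respect to $\CC$ if $\pi$ is an isomorphism.

\begin{definition} The {\em classes} of $\CC$ are those of the equivalence relation generated by $a\sim a^b$ and $a\sim a^{-1}$, and $\CO$ denotes the set of classes. Elements $a,b$ are {\em mutually skew} if $a^b=(b^a)^{-1}$, and $\CC$ is {\em locally skew} if the graph on $\CC$ joining mutually skew elements is connected.
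\end{definition}

The left-handed operation ${}^ab=b^{a^{-1}}$ leads to the same notion of locally skew, since inversion carries one graph to the other. If $a,b$ are mutually skew then
\begin{equation}\label{oneclass} a\sim a^b=(b^a)^{-1}\sim b^a\sim b,\end{equation}
so a locally skew IP quandle is a single class. This is all that the main theorem will need about skewness.

\section{Coxeter groups as covering groups}

Let $W$ be a Coxeter group, with generating involutions $s\in S$ and defining relations $(st)^{m_{st}}=e$ for $m_{st}<\infty$. Let $\CC$ be the set of reflections, that is, of conjugates of elements of $S$. Its classes are its conjugacy classes. We use the standard fact that these correspond to the components of the graph on $S$ which joins $s,t$ when $m_{st}$ is odd, see \cite[Proposition~2.1]{Aki}.

The next result contains \cite[Theorem~3.1]{MR}, where the Dynkin diagram is tacitly connected. The proof of its first part follows the idea of \cite[Propositions~2.3 and~3.3]{Aki}.

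\begin{theorem}\label{cox} Every Coxeter group $W$ is a covering group with respect to its set $\CC$ of reflections. If $W$ is a Weyl group then $\CC$ is locally skew iff the Dynkin diagram is connected and simply laced.
\end{theorem}

\begin{proof} (1) Write $[r]$ for $r\in\CC$ viewed in $G_\CC$, so that $[s]^2=e$ and $[s][r][s]=[srs]$. By induction, any palindromic word of odd length in the $[s]$, $s\in S$, equals $[r]$, where $r$ is its value in $W$. Every reflection is the value of such a word, so the $[s]$ generate $G_\CC$. If $m=m_{st}$ is finite then the palindrome $(st)^{m-1}s$ has value $t$, so $([s][t])^{m-1}[s]=[t]$ and $([s][t])^m=e$. Hence $s\mapsto[s]$ defines a surjection $W\to G_\CC$. Its composite with $\pi$ is the identity of $W$, so both maps are isomorphisms.

(2) A Dynkin diagram is a forest whose edges with odd $m_{st}$ are the simple ones. So $\CC$ is a single class only if the diagram is connected and simply laced, and necessity follows from (\ref{oneclass}). Conversely, for such a diagram adjacent nodes obey $tst=sts$ and are mutually skew, so $S$ lies in one component $X$ of the skew graph. Conjugation by $s\in S$ is an automorphism of this graph fixing $s$, and so it preserves $X$. Thus $X$ contains all conjugates of elements of $S$, and $X=\CC$.
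\end{proof}

\begin{example}\label{dih} The dihedral group $D_{2n}$ of order $2n$, $n\ge2$, has reflections $r_i$, $i\in\Z/n\Z$, with $(r_i)^{r_j}=r_{2j-i}$. They form one class for $n$ odd and two for $n$ even. The pair $r_i,r_j$ is mutually skew iff $n$ divides $3(i-j)$, so the skew graph has components of size at most 3 and is connected only for $n=3$. (In \cite[Proposition~3.4]{MR} it is stated to be connected whenever 3 divides $n$.) In particular, having a single class is strictly weaker than being locally skew.
\end{example}

\section{Cohomology $H^1_{dR}(G_\CC)$}

We first recall the calculus \cite{Wor,MR}. Let $\CC$ be an IP quandle and $k(G_\CC)$ the algebra of $k$-valued functions on $G_\CC$. A 1-form is a sum $\omega=\sum_{a\in\CC}c_a\omega_a$ with $c_a\in k(G_\CC)$, and we think of $c_a(x)$ as its value on the arrow $x\to xa$ of the Cayley graph. With $(R_af)(x)=f(xa)$ and $\theta=\sum_a\omega_a$, one has
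\[ \omega_af=(R_af)\omega_a,\quad \extd f=\sum_a(R_af-f)\omega_a,\quad \extd\omega=\theta\wedge\omega+\omega\wedge\theta.\]
The 2-forms are the sums $\sum v_{a,b}\,\omega_a\tens\omega_b$ with $v_{a,b}\in k(G_\CC)$, modulo those fixed by the braiding $\omega_b\tens\omega_{a^b}\mapsto\omega_a\tens\omega_b$. If $\CC$ is infinite then all these sums are formal. The cohomology $H^1_{dR}(G_\CC)$ is the space of closed 1-forms modulo exact ones.

The braiding permutes the basis, so a tensor is fixed iff $v_{a,b}=v_{b,a^b}$ for all $a,b$. For $\extd\omega$ we have $v_{a,b}=c_a+R_ac_b$. Hence $\omega$ is closed iff
\begin{equation}\label{closed} c_a(x)+c_b(xa)=c_b(x)+c_{a^b}(xb),\quad\forall x\in G_\CC,\ a,b\in\CC.\end{equation}
This says that $\omega$ has the same sum along the two routes from $x$ to $xab=xba^b$ in the square
\[ \xymatrix{ xb\ar[r]^{a^b} & xab\\ x\ar[u]^{b}\ar[r]_{a} & xa\ar[u]_{b} }\]
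For $\mu\in k(\CO)$, regarded as a function $a\mapsto\mu_a$ on $\CC$, we put $\theta_\mu=\sum_a\mu_a\omega_a$. This is closed, since both sides of (\ref{closed}) are $\mu_a+\mu_b$.

\begin{theorem}\label{main} Let $\CC$ be an IP quandle and ${\rm char}\,k\ne2$. Then $\mu\mapsto\theta_\mu$ induces an isomorphism $k(\CO)\cong H^1_{dR}(G_\CC)$. In particular $H^1_{dR}(G_\CC)\supseteq k\theta\ne0$, with equality iff $\CC$ is a single class, and equality holds if $\CC$ is locally skew.
\end{theorem}

\begin{proof} Let $\omega=\sum_ac_a\omega_a$ be closed and consider its round trips
\[ \lambda_a(x)=c_a(x)+c_{a^{-1}}(xa).\]

(1) {\em The value $\lambda_a(x)$ depends only on the class of $a$.} We read the square from its corners $x$, $xb$ and $xa$. That is, we write (\ref{closed}) for the triples $(x,a,b)$, $(xb,a^b,b^{-1})$ and $(xa,a^{-1},b)$, using (\ref{IP}) and (\ref{rel}):
\begin{align*}
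c_a(x)+c_b(xa)&=c_b(x)+c_{a^b}(xb),\\
c_{a^b}(xb)+c_{b^{-1}}(xab)&=c_{b^{-1}}(xb)+c_a(x),\\
c_{a^{-1}}(xa)+c_b(x)&=c_b(xa)+c_{(a^b)^{-1}}(xab).
\end{align*}
Adding the first line to the second and to the third gives, respectively,
\[ \lambda_b(xa)=\lambda_b(x),\qquad \lambda_a(x)=\lambda_{a^b}(xb).\]
Since $\CC$ generates $G_\CC$, the first equality makes each $\lambda_b$ constant. The second then gives $\lambda_a=\lambda_{a^b}$, while $\lambda_a(x)=\lambda_{a^{-1}}(xa)$ by definition. So $\lambda\in k(\CO)$.

(2) {\em The form $\omega$ is exact iff $\lambda=0$.} Clearly $\extd f$ has zero round trips. Conversely, suppose that $\lambda=0$ and sum $\omega$ along the path from $e$ spelled by a word,
\[ f(a_1\cdots a_n)=\sum_{i=1}^n c_{a_i}(a_1\cdots a_{i-1}).\]
Replacing a subword $ab$ by $ba^b$ preserves this sum by (\ref{closed}), and deleting a subword $aa^{-1}$ preserves it because $\lambda_a=0$. So $f$ is a function on $G_\CC$. By construction $f(xa)-f(x)=c_a(x)$, which says that $\omega=\extd f$.

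By (1) and (2), the linear map $\omega\mapsto\lambda$ embeds $H^1_{dR}(G_\CC)$ in $k(\CO)$. It sends $\theta_\mu$ to $2\mu$, which proves the isomorphism. Finally, $\theta$ corresponds to $\mu=1$, and a locally skew $\CC$ is a single class by (\ref{oneclass}).
\end{proof}

Step (2) and the sum of the first and third lines are taken from \cite{MR}. The simplification comes from the sum of the first and second lines. Both of these occur, at $x=e$, among the five equations in the proof of \cite[Lemma~5.2]{MR}, but they are not added there on their own. Reading the square from different corners is dual to the way Kamada and Oshiro read a crossing from its different regions \cite[Section~6]{KO}.

When $\CC\to G_\CC$ is not injective we have indexed the forms by $\CC$, as in \cite{MR}. One could instead index them by the image of $\CC$. That image is an IP quandle with the same associated group, and it is a single class if $\CC$ is, so the theorem covers this reading too.

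\begin{corollary} Let ${\rm char}\,k\ne2$ and let $W$ be a Coxeter group with the calculus given by its reflections. Then $\dim H^1_{dR}(W)$ is the number of conjugacy classes of reflections. For an irreducible Weyl group it is 1 in the simply laced case and 2 otherwise. In particular $H^1_{dR}(S_n)=k\theta$ for $n\ge2$.
\end{corollary}

\begin{proof} Combine Theorems~\ref{cox} and~\ref{main}. A connected Dynkin diagram is a tree with at most one multiple edge, which gives the count of classes.
\end{proof}

Likewise, by Example~\ref{dih}, $H^1_{dR}(D_{2n})$ is $k\theta$ for all odd $n$ and is 2-dimensional for even $n$. Thus the formula $H^1_{dR}(D_{6m})=k\theta$ stated in \cite{MR} holds precisely for odd $m$.

The theorem also handles groups which are not covering groups. The calculus on such a group is given by the same formulae, and the kernel of $\pi$ enters just as the fundamental group does for a Lie group.

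\begin{corollary} Let ${\rm char}\,k\ne2$, let $\CC\subseteq G\setminus\{e\}$ be a generating set stable under conjugation and inversion, and let $N$ be the kernel of $\pi:G_\CC\twoheadrightarrow G$. Then
\[ H^1_{dR}(G)\cong k(\CO)\oplus{\rm Hom}(N,k).\]
\end{corollary}

\begin{proof} Functions and forms on $G$ are those on $G_\CC$ that are invariant under $x\mapsto nx$ for $n\in N$, and the $\theta_\mu$ are invariant. By Theorem~\ref{main}, a closed form on $G$ is uniquely $\theta_\mu+\extd f$ with $f\in k(G_\CC)$, $f(e)=0$ and $\extd f$ invariant. The last condition says that $f(nx)-f(x)$ is independent of $x$, that is, $f(nx)=f(n)+f(x)$. So $f|_N$ is a homomorphism. Every homomorphism $\phi:N\to k$ arises in this way, by choosing coset representatives $r$ including $e$ and setting $f(nr)=\phi(n)$. The form is exact on $G$ iff $\mu=0$ and $f$ is itself invariant, which means $f|_N=0$.
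\end{proof}

\begin{remark} Steps (1) and (2) hold over any field. In characteristic 2 they show that $\theta$ is exact, but we still have $H^1_{dR}(G_\CC)\cong k(\CO)$. Indeed, let $\eps_a(x)\in\{0,1\}\subseteq k$ be the parity of the number of letters from the class of $a$ in a word for $x$, which is well defined by (\ref{rel}). Given $\mu\in k(\CO)$, put $c_a=\mu_a\eps_a$. Then $c_{a^b}=c_{a^{-1}}=c_a$, and $c_a(xb)-c_a(x)$ is $\mu_a$ if $a\sim b$ and zero otherwise. Hence (\ref{closed}) holds and $\lambda=\mu$.
\end{remark}

\begin{remark} Equation (\ref{closed}) is the 1-cocycle condition in the rack cohomology of Etingof and Gra\~na, with the functions on the group as coefficients. For a finite group of order invertible in $k$, one could therefore compute $H^1_{dR}$ from their averaging theorem \cite[Theorem~4.2]{EG}. This is not available for infinite groups or when the characteristic divides the order. In general one could pass to the cohomology of the enveloping group of the quandle by \cite[Proposition~5.3]{EG}, apply Shapiro's lemma, and then determine the kernel of the map from that group to $G_\CC$. From this point of view, step (1) reflects the fact that the words $aa^{-1}$ are central, as noted in \cite[Section~2]{MR}, and are therefore equal for conjugate $a$. For the corresponding argument with central powers see \cite[Lemma~2.6]{Aki} and \cite[Section~2]{Leb}. The two additions in step (1) take the place of all of this machinery.
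\end{remark}

\end{document}
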